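\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\sM}{\sqrt{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Blow-down of cold beams\\ for the inhomogeneous Landau-Coulomb equation}
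\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spatially inhomogeneous Landau-Coulomb equation for initial data made of a smooth background and an arbitrarily cold beam. The positive density and the velocity of the beam are smooth functions of position, and they need not be small. We prove that the solution exists for a time independent of the beam temperature, and we identify the profile along which the beam blows down. In the limit of zero temperature we obtain solutions whose initial data contain a Dirac mass in velocity at every point. If the background is close to a Maxwellian and the density of the beam is below a threshold independent of its temperature, the solution is global and converges to equilibrium. The proof uses a two-scale linearization in a frame attached to the beam, the monotonicity of the Fisher information, and a singular weight that exploits the friction exerted by the beam.
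\end{abstract}

\section{Introduction}

The subject of this paper is the regularization of concentrated data by the spatially inhomogeneous Landau-Coulomb equation
\begin{equation}\label{eq:LC}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_{in}(x,v).
\end{equation}
Here $v\in\R^3$ and $x\in\T^3=(\R/8\pi\mathbb Z)^3$. The period only serves to match the normalization of \cite{CM}. The collision operator acts in $v$ and is given by
\begin{gather*}
Q(F,G)=\nabla\cdot\big(A[F]\nabla G-\nabla a[F]\,G\big)=A[F]:\nabla^2G+FG,\\
A[F](v)=\frac1{8\pi}\int_{\R^3}\frac{\Pi(v-v')}{|v-v'|}F(v')\,dv',\qquad \Pi(z)=I-\frac{z\otimes z}{|z|^2},\qquad a[F]=\tr A[F].
\end{gather*}
One has $\nabla\cdot A[F]=\nabla a[F]$ and $-\Delta a[F]=F$. A bound in $L^1_v\cap L^p_v$ controls $A[F]$ if $p>\frac32$, and data that are large in $L^p_v$ for some $p<\frac32$ are called supercritical.

For the homogeneous equation, Guillen and Silvestre \cite{GS} proved that the Fisher information decreases, and deduced that solutions do not blow up. Global smooth solutions have since been constructed for data in $L^{3/2}$ \cite{GGL} and for data with finite entropy and suitable moments \cite{DGGL,Ji}. Write $\M_\theta=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta}$ and $\M=\M_1$. Gualdani and Winter \cite{GW} described how the supercritical bump in $\M+\delta^\alpha\M_\delta$ disappears, uniformly as $\delta\to0$, for $\frac14<\alpha<\frac12$. They asked whether the inhomogeneous equation has a blow-down mechanism of the same kind.

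Much less is known about \eqref{eq:LC}. The Fisher information is no longer monotone, and global regularity is open; for very hard potentials singularities do form \cite{BCGJVY}. Global solutions exist near a Maxwellian \cite{Guo}, and smallness in a weighted $H^2_xL^2_v$ norm suffices \cite{CM}. Large bounded data have local solutions \cite{HST19,HST20}, which continue as long as $\int\|F\|_{L^\infty}dt$ is finite \cite{GHS}. Data of finite entropy have renormalized solutions with a defect measure \cite{AV}. None of these results is uniform for a bump of fixed mass whose width tends to zero. For such a bump of temperature $\delta$, the $L^\infty$ theory guarantees a lifespan of order $\delta^{3/2}$ only.

We answer the question of \cite{GW} for the data
\begin{equation}\label{eq:data}
F_{in}=G_0(x,v)+m\rho(x)\,\M_{\delta\vartheta(x)}\big(v-u(x)\big),\qquad \vartheta(x):=\tfrac23\,a[G_0]\big(x,u(x)\big).
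\end{equation}
We call $G_0$ the background and the second term the beam. The parameters $m\in(0,1]$ and $\delta\ge0$ are unrelated, and for $\delta=0$ the beam is the Dirac mass $m\rho(x)\delta_{v=u(x)}$. We assume that, for some $K\ge4$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
G_0\ge0,\qquad \int G_0\,dv\ge K^{-1},\qquad \|G_0\|_*:=\max_{|\alpha|\le8}\sup_{x,v}e^{|v|^2/K}|\partial^\alpha_{x,v}G_0|\le K,\\
\rho\ge K^{-1},\qquad \|\rho\|_{C^8}+\|u\|_{C^8}\le K.
\end{gathered}
\end{equation}
Since $K$ is arbitrary, this is not a smallness condition.

The mechanism is as follows. The background heats the beam at the rate $\vartheta(x)$, so the temperature of the beam is $\tau\vartheta(x)$, where $\tau=t+\delta$. To leading order the beam is the solution $E$ of the following problem, in which $x$ is only a parameter:
\begin{equation}\label{eq:E}
\partial_tE=A[G_0]\big(x,u(x)\big):\nabla_v^2E+Q(E,E),\qquad E(0)=F_{in}-G_0 .
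\end{equation}
The two terms on the right act at the rates $\tau^{-1}$ and $m\tau^{-3/2}$. While $\tau\ll m^2$, collisions within the beam dominate, and $E$ is close to the Maxwellian
\[
E_{M}=m\rho(x)\,\M_{\tau\vartheta(x)}\big(v-u(x)\big).
\]
Once $\tau\gg m^2$, it is close to the anisotropic Gaussian $E_{lin}$ that solves \eqref{eq:E} without the term $Q(E,E)$. In between, \eqref{eq:E} is a nonlinear problem with no small parameter.

We obtain three conclusions:
\begin{enumerate}
\item the lifespan is bounded below uniformly in $\delta$, and the solution follows $G_0+E$;
\item the limit $\delta\to0$ exists and solves \eqref{eq:LC} with measure data;
\item the Maxwellian is asymptotically stable under beams of small density and arbitrary velocity.
\end{enumerate}
A \emph{strong solution} on a compact time interval is a distributional solution $F\in C_tL^2_{x,v}$ with $e^{\jb v/4}F\in L^\infty_{t,x}L^2_v\cap L^2_tL^\infty_xH^1_v$. We set $\eta=m+\|G_0-\M\|_*$, which is bounded in terms of $K$.

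\begin{theorem}\label{thm:local}
There are $t_*,c,C>0$, depending only on $K$, such that the following holds under \eqref{eq:hyp}, for all $m\in(0,1]$ and $\delta\in(0,t_*]$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:LC}, \eqref{eq:data} has a unique strong solution $F^\delta$ on $[0,t_*]$. It is nonnegative, and $F^\delta=G_0+E+f$ with
\[
\|f(t)\|_{L^\infty_xL^1_v}\le C\eta\,\tau^{2/5},\qquad \|f(t)\|_{L^\infty_xL^2_v}\le C(\eta+m\tau^{-3/4})\,\tau^{2/5}.
\]
\item[(ii)] The profile satisfies $\|E\|_{L^\infty_xL^2_v}\le Cm\tau^{-3/4}$ and
\[
\|E-E_M\|_{L^\infty_xL^1_v}\le Cm\Big(\frac{\sqrt\tau}{m}\Big)^{5/6},\qquad \|E-E_{lin}\|_{L^\infty_xL^1_v}\le Cm\Big(\frac m{\sqrt\tau}\Big)^{c}.
\]
\item[(iii)] As $\delta\to0$, $F^\delta$ converges in $L^\infty_xL^2_v$, locally uniformly in $t\in(0,t_*]$. The limit $F^0$ is a strong solution on every $[t_0,t_*]$ with $t_0>0$, and
\[
\big\|F^0(t)-G_0-m\rho\,\M_{t\vartheta}(\cdot-u)\big\|_{L^\infty_xL^1_v}\le Ct^{2/5}.
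\]
In particular, $F^0$ attains the initial datum $G_0+m\rho(x)\delta_{v=u(x)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:global}
There is $\eta_0>0$, depending only on $K$, with the following property. Assume \eqref{eq:hyp}, $\delta\in[0,t_*]$ and $\eta\le\eta_0$, and let $F_{in}$ have the same total mass, momentum and energy as $\M$. Then $F^\delta$ extends to a global nonnegative solution, which is strong on compact subintervals of $(0,\infty)$, and
\[
\|F^\delta(t)-\M\|_{H^2_xL^2_v}\le C\eta\,e^{-ct^{1/3}},\qquad t\ge t_*.
\]
\end{theorem}

\begin{remark}
Throughout, $c$ and $C$ are positive constants that depend only on $K$, and never on $m$, $\delta$ or time. The data of \cite{GW} correspond to $G_0=\M$, $\rho=1$, $u=0$ and $m=\delta^\alpha$, with $\delta$ renamed by a constant factor. In that case $E=E_M$, and Theorem~\ref{thm:local} allows every $\alpha\ge0$. Our rate of relaxation is slower than the rate $e^{-ct^{2/3}}$ in \cite{GW}, because we use an exponential weight for the background rather than a Gaussian one.
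\end{remark}

The starting point of the proof is the splitting of \cite{GW} into a near field and a far field, where the background feels the beam only in non-divergence form. We also borrow from Caflisch \cite{Caf} the idea of moving Gaussian tails to an unknown with a weaker weight, and from \cite{HST19} the use of a weight that decreases in time. Three further ingredients are needed. First, we cross the regime $\tau\sim m^2$ by applying \cite{GS} to \eqref{eq:E}. Second, the heating is anisotropic, but no eigenvalue of $A[G_0]$ exceeds half of its trace. This limits the growth of near-field errors to $\tau^{1/3}$, below the size $\tau^{1/2}$ at which they are produced. Third, the beam drags the background towards $u(x)$ at the speed $m\rho(x)|v-u|^{-2}$. Differentiating this drift in $x$ produces terms that the diffusion cannot absorb uniformly in $\delta$. We control them with weights that are small near the beam, so that the drift itself becomes a source of coercivity.

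We should also say what is not proved. Uniqueness for general data in $L^p$ with $p<\frac32$, and global regularity for general large data, are not settled here. The solution $F^0$ is characterized as a limit, and we do not claim that it is the only weak solution with its initial datum. For $\delta>0$ our method needs the initial temperature to be proportional to $\vartheta(x)$, as in \eqref{eq:data}. This is no restriction when $\delta=0$.

\section{Setup and plan of the proof}

\subsection{The two-scale system}

Let $\lambda=\sqrt\vartheta$, which is bounded above and below by \eqref{eq:hyp}, and set
\[
y=\frac{v-u(x)}{\lambda(x)},\qquad w=\frac y{\sqrt\tau},\qquad \kappa=\frac m{\sqrt\tau},\qquad r=\rho\lambda^{-3}.
\]
We keep the names of all functions when passing to the variables $(\tau,x,y)$. The symbol $\partial^\alpha$ denotes $x$-derivatives at fixed $y$, and $\nabla$ is the gradient in the current velocity variable. Since $Q$ commutes with translations and dilations, \eqref{eq:LC} becomes
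\[
\partial_\tau F+XF=Q(F,F),\qquad X=V\cdot\nabla_x+B\cdot\nabla_y,\quad V=u+\lambda y,\quad B=-\lambda^{-1}(V\cdot\nabla_x)V .
\]
The coefficients $V$ and $B$ are polynomials in $y$ of degree at most one and two, and $XV=0$. Let $A_0(x)$ be the matrix $A[G_0]$, computed in the variable $y$, at $y=0$. By the choice of $\vartheta$, the inequality $\Pi\le\frac12(\tr\Pi)I$, and Lemma~\ref{lem:coef}(c) below,
\begin{equation}\label{eq:A0}
\tr A_0=\tfrac32,\qquad cI\le A_0\le\tfrac34I .
\end{equation}
We write $\Sigma=A_0-\frac12I$ for its traceless part.

Fix a smooth function $0\le\chi_0\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and put $\chi=\chi_0(\tau^{1/20}w)$. With
\[
\mathcal B_GH=(A[G]-A_0):\nabla^2H+2GH-B\cdot\nabla H,
\]
we look for $F=G+H$, where the near field $H$ and the far field $G$ solve
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_\tau H+V\cdot\nabla_xH&=A_0:\nabla^2H+Q(H,H)+\chi\,\mathcal B_GH,\\
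\partial_\tau G+XG&=A[G+H]:\nabla^2G+G^2+(1-\chi)\,\mathcal B_GH .
\end{aligned}
\end{equation}
The sum of these equations is the Landau equation for $F$.

The near field is measured in the variable $w$. Put $\cR f(y)=m\tau^{-3/2}f(y/\sqrt\tau)$ and write
\[
E=\cR(r\sM\,\varphi),\quad \varphi=\sM+p,\qquad H=\cR(r\sM\,\psi),\quad\psi=\varphi+h,\qquad G=G_0+g .
\]
We use the following operators in $w$:
\begin{gather*}
\Gamma(f,h)=\M^{-1/2}Q(\sM f,\sM h),\qquad \Gamma_s(f,h)=\tfrac12\big(\Gamma(f,h)+\Gamma(h,f)\big),\qquad \cL=-2\Gamma_s(\sM,\cdot),\\
\sD=\nabla-\tfrac w2,\qquad \cN_0=\tfrac12\big(-\Delta+\tfrac14|w|^2-\tfrac32\big),\qquad \cN=\cN_0-\Sigma:\sD^2 .
\end{gather*}
The profile equation \eqref{eq:E} then reads
\begin{equation}\label{eq:phi}
\tau\partial_\tau\varphi+\cN\varphi=\kappa r\,\Gamma(\varphi,\varphi),\qquad\varphi(\delta)=\sM .
\end{equation}
We linearize around $G_0$ and $\varphi$, and define
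\[
\mathbb L_nh=\partial_\tau h+V\cdot\nabla_xh+\tau^{-1}\cT h,\quad \cT=\cN-2\kappa r\,\Gamma_s(\varphi,\cdot),\qquad
\mathbb L_fg=\partial_\tau g+Xg-A[G_0+E]:\nabla^2g .
\]
Then \eqref{eq:system} is equivalent to
\begin{align}
\mathbb L_nh&=\tau^{-1}\kappa r\,\Gamma(h,h)-V\cdot\nabla_x\varphi+\mathcal C_0\psi+\mathcal C_1[g]\psi,\label{eq:h}\\
\mathbb L_fg&=S+A[H+g]:\nabla^2G_0+2G_0g+Q(g,g)+A[H-E]:\nabla^2g+(1-\chi)\mathcal B_GH.\label{eq:g}
\end{align}
Here $S=Q(G_0,G_0)-XG_0$ and, with all coefficients evaluated at $y=\sqrt\tau w$,
\begin{align*}
\mathcal C_0&=-V\cdot\nabla_x\log r+\chi\big(\tau^{-1}(A[G_0]-A_0):\sD^2+2G_0-\tau^{-1/2}B\cdot\sD\big),\\
\mathcal C_1[g]&=\chi\big(\tau^{-1}A[g]:\sD^2+2g\big).
\end{align*}

In Section~\ref{sec:profile} we solve \eqref{eq:phi}. In Section~\ref{sec:coercivity} we invert $\mathbb L_n$ and $\mathbb L_f$ uniformly in $m$ and $\delta$. Section~\ref{sec:nonlinear} shows that the right-hand sides of \eqref{eq:h} and \eqref{eq:g} gain a power of $\tau$, and Section~\ref{sec:proof} concludes.

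\subsection{Preliminaries}

Let $\|f\|_{L^2_5}=\|\jb y^5f\|_{L^2}$. The anisotropy of the diffusion is described by the quadratic form
\[
|\xi|_y^2=\jb y^{-3}\big(|\xi|^2+|y\times\xi|^2\big),\qquad \jb y^{-3}|\xi|^2\le|\xi|_y^2\le\jb y^{-1}|\xi|^2 .
\]
The next two lemmas are variants of classical estimates \cite{Guo,CM}.

\begin{lemma}\label{lem:coef}
Let $N=\|f\|_{L^2_5}$.
\begin{enumerate}
\item[(a)] $|A[f]\xi\cdot\xi'|\le CN|\xi|_y|\xi'|_y$.
\item[(b)] $|\nabla a[f]|\le CN\jb y^{-2}+\jb y^{-5}b(y)$ for a function $b$ with $\|b\|_{L^6}\le CN$.
\item[(c)] If $f\ge0$, $\int f\ge c$ and $N\le C$, then $A[f]\xi\cdot\xi\ge c'|\xi|_y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $\int\jb{y'}^2|f(y')|\,|y-y'|^{-1}dy'\le CN\jb y^{-1}$. This bounds $a[|f|]$. It also bounds $A[|f|]y\cdot y$, because $\Pi(y-y')y=\Pi(y-y')y'$. Splitting $\xi$ into components parallel and orthogonal to $y$ gives $A[|f|]\xi\cdot\xi\le CN|\xi|^2_y$, and (a) follows.

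For (b), split $\int|f(y')|\,|y-y'|^{-2}dy'$ at $|y-y'|=\frac12\jb y$. On the inner part $\jb{y'}\ge\frac12\jb y$, and we apply the Hardy-Littlewood-Sobolev inequality to $\jb{\cdot}^5|f|$.

For (c), choose a fixed ball $B_R$ that carries half of the mass. By the $L^2$ bound, a thin tube around any line carries at most half of the mass in $B_R$. Hence $Z:=\int_{B_R}|(y-y')\times\xi|^2f(y')\,dy'\ge c|\xi|^2$. Moreover, $|y\times\xi|^2\le C(Z+|\xi|^2)$ and $A[f]\xi\cdot\xi\ge c\jb y^{-3}Z$.
\end{proof}

For a positive weight $W$ let
\[
|g|_W^2=\int W^2\Big(|\nabla g|_y^2+\big(\jb y^{-1}+|\nabla\log W|_y^2\big)g^2\Big)dy ,
\]
and write $|g|_\sigma$ when $W=1$.

\begin{lemma}\label{lem:tri}
With a constant independent of $W$,
\[
\Big|\int Q(f,g)\,\phi\,W^2\Big|+\int|fg\phi|\,W^2\le C\|f\|_{L^2_5}|g|_W|\phi|_W .
\]
\end{lemma}

\begin{proof}
The Sobolev inequality gives $\|\jb y^{-3/2}Wg\|_{L^q}\le C|g|_W$ for $2\le q\le6$. The case $q=4$ bounds the second integral. The first equals $-\int W(A[f]\nabla g-g\nabla a[f])\cdot\xi$, where $\xi=W(\nabla\phi+2\phi\nabla\log W)$ satisfies $\int|\xi|_y^2\le C|\phi|_W^2$. For the part with $A[f]$ we use Lemma~\ref{lem:coef}(a). For the other part, Lemma~\ref{lem:coef}(b) and the case $q=3$ give $\int\jb y^3|\nabla a[f]|^2W^2g^2\le C\|f\|^2_{L^2_5}|g|_W^2$.
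\end{proof}

In the variable $w$, we denote the norm and scalar product of $L^2$ by $\|\cdot\|$ and $(\cdot,\cdot)$. Lemma~\ref{lem:tri} with $W=\M^{-1/2}$ gives
\begin{equation}\label{eq:Gamma}
|(\Gamma(f,h),\phi)|\le C\min\{\|f\|,|f|_\sigma\}\,|h|_\sigma|\phi|_\sigma .
\end{equation}
The operator $\cL$ is symmetric, and its kernel is spanned by $\sM$, $w\sM$ and $|w|^2\sM$. Let $h^\perp$ be the component of $h$ orthogonal to this kernel. By \cite[Lemma~5]{Guo},
\begin{equation}\label{eq:Guo}
(\cL h,h)\ge c|h^\perp|_\sigma^2 .
\end{equation}
The near-field dissipation is
\[
\sd(h)^2=|h|_\cH^2+\kappa|h^\perp|_\sigma^2,\qquad\text{where}\quad |h|_\cH^2=\|\nabla h\|^2+\|\jb wh\|^2\ge|h|_\sigma^2 .
\]
By the conservation laws, $\Gamma_s$ takes values orthogonal to the kernel of $\cL$. Hence \eqref{eq:Gamma} yields
\begin{equation}\label{eq:stiff}
\kappa|(\cL h,\phi)|\le C\sd(h)\sd(\phi),\qquad
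\kappa|(\Gamma_s(q,h),\phi)|\le C\sqrt\kappa\,\big(\|q\|\,|h|_\cH+\|h\|\,|q|_\sigma\big)\sd(\phi).
\end{equation}

The last lemma of this section is stated in the original variables. It will only be used away from $\tau=0$.

\begin{lemma}\label{lem:stab}
Let $W=\jb v^5$ or $W=e^{\jb v}$. Assume that $F\in L^\infty_{t,x}L^2_5$ and that $A[F]\xi\cdot\xi\ge c|\xi|_v^2$. Suppose that $(\partial_t+v\cdot\nabla_x)f=Q(F,f)+Q(f,\tilde F)+s$, with $|f|_W\in L^2_{t,x}$ and $Wf\in L^\infty_tL^2_{x,v}$. Then, with constants depending on the bounds for $F$,
\[
\frac d{dt}\|Wf\|_{L^2_{x,v}}^2+c\int|f|_W^2\,dx\le C\big(1+\sup_x|\tilde F|_W^2\big)\|Wf\|^2_{L^2_{x,v}}+2\iint sfW^2 .
\]
In particular, a strong solution $F$ with $A[F]\xi\cdot\xi\ge c|\xi|_v^2$ is the only strong solution with its initial datum, and it is nonnegative if that datum is.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
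\int Q(F,f)fW^2=-\int A[F]\nabla f\cdot\nabla f\,W^2+\frac12\int f^2\big(FW^2+2\nabla a[F]\cdot\nabla W^2+A[F]:\nabla^2W^2\big).
\]
By Lemma~\ref{lem:coef}, the last integral is at most $C\|Wf\|_{L^2}^2+C\|\jb v^{-3/2}Wf\|^2_{L^{12/5}\cap L^4}$. Interpolating between $L^2$ and $L^6$, we bound it by $\eps|f|_W^2+C_\eps\|Wf\|^2_{L^2}$. The term $Q(f,\tilde F)$ is covered by Lemma~\ref{lem:tri}. The energy identity is justified by mollifying in $x$, which commutes with the transport.

For uniqueness take $f=F-\tilde F$ and $W=\jb v^5$. For nonnegativity, test the equation with $\min\{F,0\}W^2$.
\end{proof}

\section{The blow-down profile}\label{sec:profile}

In this section $x$ is a parameter and $\tau$ ranges over $[\delta,\infty)$, with $\delta>0$. We begin with the anisotropic heating.

\begin{lemma}\label{lem:N}
For all $h\in\cH$,
\begin{equation}\label{eq:Ncoerc}
(\cN h,h)+\tfrac13\|h\|^2\ge c|h|_\cH^2 .
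\end{equation}
Moreover, there is an equivalent scalar product $(\cdot,\cdot)_*$, which differs from $(\cdot,\cdot)$ by a form of finite rank built from Hermite functions, such that $(\cN h,h)_*\ge c|h|_\cH^2$ whenever $h\perp\sM$.
\end{lemma}

\begin{proof}
A direct computation gives $(\cN h,h)=q(h)-\frac34\|h\|^2$, where
\[
q(h)=\int A_0\nabla h\cdot\nabla h+\tfrac14\big((I-A_0)w\cdot w\big)h^2 .
\]
By \eqref{eq:A0}, $q(h)\ge c|h|^2_\cH$. Let $\mu_i$ be the eigenvalues of $A_0$. Since $\mu_i\le\frac34$, we have $1-\mu_i\ge\mu_i/3$. Heisenberg's inequality in each principal direction then gives
\[
q(h)\ge\frac12\sum_i\sqrt{\mu_i(1-\mu_i)}\,\|h\|^2\ge\frac{\tr A_0}{2\sqrt3}\|h\|^2=\frac{\sqrt3}4\|h\|^2 .
\]
As $\frac{\sqrt3}4>\frac34-\frac13$, this proves \eqref{eq:Ncoerc}.

Let $\pi_n$ be the projection onto the eigenspace of $\cN_0$ with eigenvalue $n/2$, and let $\pi_0h=0$. By \eqref{eq:Ncoerc}, for $n_0$ large,
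\[
(\cN h,h)\ge c|h|_\cH^2-\tfrac13\sum_{1\le n\le n_0}\|\pi_nh\|^2 .
\]
The components of $\sD$ are creation operators, so $\pi_n\cN h=\frac n2\pi_nh-\Sigma:\sD^2\pi_{n-2}h$. Hence $(\pi_n\cN h,\pi_nh)\ge\frac14\|\pi_nh\|^2-C_n\|\pi_{n-2}h\|^2$ for $n\ge1$. It suffices to set $(h,h')_*=(h,h')+\sum_{1\le n\le n_0}\nu_n(\pi_nh,\pi_nh')$ with $1\ll\nu_{n_0}\ll\dots\ll\nu_1$.
\end{proof}

\begin{lemma}\label{lem:garding}
Let $\Phi=\sM f\ge0$ satisfy $\int\jb w^2\Phi+\|\Phi\|_{L^3}\le C$. Then $\Gamma(f,\cdot)$ is bounded from $\cH$ to its dual $\cH'$, and for every $\eps>0$
\[
(\Gamma(f,h),h)\le\eps|h|_\cH^2+C_\eps\|h\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\|a[\Phi]\|_{L^\infty}\le C\|\Phi\|_{L^1}^{1/2}\|\Phi\|_{L^3}^{1/2}$. Applying this to the part of $\Phi$ outside $B_{|w|/2}$ gives $a[\Phi]\le C\jb w^{-1}$. Also $\|\nabla a[\Phi]\|_{L^6}\le C$. Boundedness follows from the divergence form of $Q$. Finally,
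\[
(\Gamma(f,h),h)=-\int A[\Phi]\nabla h\cdot\nabla h+\int\big(\tfrac14A[\Phi]w\cdot w+\tfrac12\Phi+\tfrac12w\cdot\nabla a[\Phi]\big)h^2 .
\]
The first term is nonpositive. The second is at most $C\big(\|\jb wh\|\,\|h\|_{L^2\cap L^3}+\|h\|_{L^3}^2\big)$, and we interpolate.
\end{proof}

\begin{proposition}\label{prop:profile}
Problem \eqref{eq:phi} has a unique global solution in $C_\tau L^2\cap L^2_{\tau,loc}\cH$. It is nonnegative and satisfies the hypothesis of Lemma~\ref{lem:garding}. For $|\alpha|\le4$ and all $x$ and $\tau$,
\begin{equation}\label{eq:P}
\|\partial^\alpha p\|\le C\min\{1,\kappa^{-5/6}\},\qquad\int_\tau^{2\tau}|\partial^\alpha p|_\cH^2\frac{d\tau'}{\tau'}\le C,\qquad\int_\delta^\infty\kappa|\partial^\alpha p|_\sigma^2\frac{d\tau}\tau\le C .
\end{equation}
If $\varphi_{lin}$ solves \eqref{eq:phi} with zero right-hand side, then $\|\varphi-\varphi_{lin}\|\le C\kappa^c$.
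\end{proposition}

\begin{proof}
\emph{Existence.} We use \cite[Theorem~1.2]{GS}: a nonnegative datum bounded by a Maxwellian has a global classical solution of the homogeneous equation, which at positive times is a Schwartz function bounded by a Maxwellian, and whose Fisher information $i(f)=\int|\nabla f|^2/f$ does not increase.

Starting from $mr\M_\delta$, apply alternately the heat flow of $A_0:\nabla^2$ and the Landau flow, each for a time $\Delta\le\delta$. Both flows preserve mass and momentum, and the heat flow increases the second moment at the rate $3mr$. For probability densities, the Blachman-Stam inequality \cite{Bla} states that $i(f*f')^{-1}\ge i(f)^{-1}+i(f')^{-1}$. So, after normalizing the mass, each heat step increases $1/i$ by at least $c\Delta$, and no Landau step decreases it. Thus $i\le C/\tau$ along the scheme, and the Sobolev inequality bounds the normalized $L^3$ norm by $C/\tau$.

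On bounded time intervals these estimates give compactness in $L^2_y$ and weak equicontinuity in time. Along Landau steps $\frac d{d\tau}\int f^2\le\int f^3$, and the heat steps control $\iint|\nabla f|^2$. As $\Delta\to0$, a subsequence therefore converges to a nonnegative solution $E\in L^\infty_\tau L^2\cap L^2_\tau H^1$ of \eqref{eq:E}, whose rescaling $\sM\varphi$ satisfies the hypothesis of Lemma~\ref{lem:garding}.

Now freeze the first argument of $\Gamma$ in \eqref{eq:phi}. By Lemmas~\ref{lem:N} and~\ref{lem:garding}, the resulting linear parabolic problem has a solution in $C_\tau L^2\cap L^2_\tau\cH$. In the variable $y$, the same linear problem has at most one solution in $L^\infty_\tau L^2\cap L^2_\tau H^1$, by the unweighted energy estimate. Hence $\varphi\in C_\tau L^2\cap L^2_\tau\cH$.

The two lemmas, \eqref{eq:Gamma} and Gronwall's inequality give uniqueness in this class. They also give the invertibility of the linearized problem on bounded intervals. By the implicit function theorem, $\varphi$ depends smoothly on $(A_0,r)$, so we may differentiate in $x$.

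Because $\tr\Sigma=0$, the moments of $\sM\varphi$ against $1$, $w$ and $|w|^2$ are those of $\M$. This means that $\partial^\alpha p=(\partial^\alpha p)^\perp$.

\emph{The regime $\kappa\ge\kappa_1$}, with $\kappa_1$ large. The equation for $p$ is
\[
\tau\partial_\tau p+\cN p+\kappa r\cL p=\kappa r\,\Gamma(p,p)+\Sigma:\sD^2\sM,\qquad p(\delta)=0 .
\]
Let $\mathcal E=\sum\nu^{|\alpha|}\|\partial^\alpha p\|^2$ and $\mathcal F=\sum\nu^{|\alpha|}\sd(\partial^\alpha p)^2$, with sums over $|\alpha|\le4$. A term in which a derivative falls on $\Sigma$ or $r$ in the linear part is bounded by $C\sd(\partial^\gamma p)\sd(\partial^\alpha p)$ with $|\gamma|<|\alpha|$. It is absorbed if $\nu$ is a small constant. The source contributes $C|\partial^\alpha p|_\sigma\le C\kappa^{-1/2}\sd(\partial^\alpha p)$. By \eqref{eq:Gamma}, \eqref{eq:Guo} and \eqref{eq:Ncoerc},
\[
\tau\partial_\tau\mathcal E+c\mathcal F\le C\mathcal E+C\kappa^{-1}+C\sqrt{\mathcal E}\,\mathcal F .
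\]
Since $\jb w^2+\kappa\jb w^{-1}\ge\kappa^{2/3}$, we have $\mathcal F\ge\kappa^{2/3}\mathcal E$. So, for $\kappa_1$ large and as long as $\mathcal E$ is small,
\[
\tau\partial_\tau\mathcal E+c\mathcal F\le C\kappa^{-1}.
\]
The function $C\kappa^{-5/3}$ increases with $\tau$ and is a barrier for this inequality. Hence $\mathcal E\le C\kappa^{-5/3}$, which keeps $\mathcal E$ small, and $\int_\delta^\tau\mathcal F\,d\tau'/\tau'\le C\kappa^{-1}$.

\emph{The regime $\kappa\le\kappa_1$.} Here $p_\alpha=\partial^\alpha p$ solves $\tau\partial_\tau p_\alpha+\cN p_\alpha=\kappa r\,\Gamma(\varphi,p_\alpha)+f_\alpha$. The source $f_0=\kappa r\,\Gamma(\varphi,\sM)+\Sigma:\sD^2\sM$ is bounded in $\cH'$ by Lemma~\ref{lem:garding}. If $\alpha\ne0$ and \eqref{eq:P} holds at lower orders, then \eqref{eq:Gamma} gives
\[
\|f_\alpha\|_{\cH'}\le C\kappa\|p_\alpha\|\,|\varphi|_\cH+C\sum_{|\gamma|<|\alpha|}|\partial^\gamma\varphi|_\cH .
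\]
Testing with $p_\alpha$ in the scalar product $(\cdot,\cdot)_*$ and using Lemma~\ref{lem:garding}, we find
\[
\tau\partial_\tau\|p_\alpha\|_*^2+c|p_\alpha|_\cH^2\le C\big(\kappa+\kappa^2|\varphi|_\cH^2\mathbf 1_{\alpha\ne0}\big)\|p_\alpha\|_*^2+C\Big(1+\sum_{|\gamma|<|\alpha|}|\partial^\gamma\varphi|_\cH^2\Big).
\]
Since $\kappa$ decays exponentially in $\log\tau$, the coefficient of $\|p_\alpha\|_*^2$ has a bounded integral for the measure $d\tau/\tau$. The last term has a bounded integral on each dyadic interval, and the left side contains the damping $c\|p_\alpha\|_*^2$. Gronwall's inequality gives the first two bounds in \eqref{eq:P}. The third follows by summing over dyadic intervals.

The same argument without collisions bounds $\|\varphi_{lin}\|$ for all $\tau$, which proves the last claim for $\kappa\ge\kappa_1$. For $\kappa\le\kappa_1$, the difference $q=\varphi-\varphi_{lin}$ is orthogonal to $\sM$, vanishes at $\tau=\delta$, and satisfies $\tau\partial_\tau\|q\|_*^2+c\|q\|_*^2\le C\kappa^2|\varphi|_\cH^2$. This gives $\|q\|\le C\kappa^c$ for some $c>0$.
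\end{proof}

Part (ii) of Theorem~\ref{thm:local} follows from Proposition~\ref{prop:profile} by scaling. By \eqref{eq:P} and the Sobolev embedding in $x$, we also have
\begin{equation}\label{eq:k}
\int_\delta^\infty k\,d\tau\le C,\qquad k(\tau):=\frac1\tau\Big(\min\{\kappa,\kappa^{-1}\}+\kappa\sup_x\sum_{|\alpha|\le2}|\partial^\alpha p|_\sigma^2\Big).
\end{equation}

\section{Coercivity of the linearized system}\label{sec:coercivity}

From now on we work on an interval $[\tau_0,\tau_1]\subset[\delta,\tau_*]$, where $\delta>0$ and $\tau_*\le1$ is a small constant. On such an interval $\mathbb L_n$ and $\mathbb L_f$ are linear kinetic operators, parabolic in velocity and without singular coefficients. Their solvability follows from the a priori estimates below by the usual regularization of data and coefficients. What matters is that the constants do not depend on $m$, $\delta$ or $\tau_0$.

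\subsection{The near-field scale}

Let $\cD_n(h)=\tau^{-1}\int\sd(h)^2dx$ and
\[
\|h\|_\cX^2=\sum_{|\alpha|\le2}\Big(\sup_{\tau}\tau^{-4/5}\|\partial^\alpha h\|^2_{L^2_{x,w}}+\int_{\tau_0}^{\tau_1}\tau^{-4/5}\cD_n(\partial^\alpha h)\,d\tau\Big).
\]
At a fixed time, let $[f]_n$ be the best constant in $|\iint\partial^\alpha f\,\phi|\le[f]_n\cD_n(\phi)^{1/2}$, over all $\phi$ and $|\alpha|\le2$. We put $\|f\|_{\cX'}^2=\int_{\tau_0}^{\tau_1}\tau^{-4/5}[f]_n^2\,d\tau$.

\begin{proposition}\label{prop:near}
We have $\|h\|_\cX\le C\big(\tau_0^{-2/5}\|h(\tau_0)\|_{H^2_xL^2}+\|\mathbb L_nh\|_{\cX'}\big)$.
\end{proposition}

\begin{proof}
We first show that, at each $(\tau,x)$,
\begin{equation}\label{eq:Tcoerc}
(\cT h,h)+\tfrac25\|h\|^2\ge c\,\sd(h)^2-C\tau k\|h\|^2 .
\end{equation}
Write $\cT=\cN+\kappa r\cL-2\kappa r\,\Gamma_s(p,\cdot)$. The first two terms are coercive by \eqref{eq:Ncoerc} and \eqref{eq:Guo}. By \eqref{eq:stiff} and \eqref{eq:P}, the third contributes at most $C\kappa^{-1/3}\sd(h)^2+C\sqrt{\tau k}\,\|h\|\sd(h)$. This proves \eqref{eq:Tcoerc} when $\kappa$ exceeds a large constant $\kappa_2$.

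If $\kappa\le\kappa_2$, then $\sd(h)\le C|h|_\cH$, and we write $\cT h=\cN h-\kappa r\,\Gamma(\varphi,h)-\kappa r\,\Gamma(h,\varphi)$. We use \eqref{eq:Ncoerc} for the first term and Lemma~\ref{lem:garding} for the second. By \eqref{eq:Gamma}, the third contributes at most $C\kappa(1+|p|_\sigma)\|h\|\,|h|_\cH$. This gives \eqref{eq:Tcoerc} again.

Next, $\sqrt\kappa\,\|\partial^\gamma p\|\le C$ by \eqref{eq:P}. So \eqref{eq:stiff} gives, for $|\alpha|\le2$,
\[
\big|([\partial^\alpha,\cT]h,\phi)\big|\le C\sum_{|\gamma|<|\alpha|}\big(\sd(\partial^\gamma h)+\sqrt{\tau k}\,\|\partial^\gamma h\|\big)\,\sd(\phi).
\]
The $x$-derivatives of $V$ are $O(\jb w)$. Hence the transport term and its commutators contribute at most $C\sum_{|\gamma|\le|\alpha|}\int|\partial^\gamma h|_\cH^2\,dx=O(\tau)\sum_{|\gamma|\le|\alpha|}\cD_n(\partial^\gamma h)$.

Now test $\partial^\alpha\mathbb L_nh$ with $\tau^{-4/5}\partial^\alpha h$ and sum over $|\alpha|=j$. The derivative of the time weight supplies the term $\frac25\|h\|^2$ in \eqref{eq:Tcoerc}. For $\tau_*$ small, Gronwall's inequality and \eqref{eq:k} give the claim for $j=0,1,2$ in turn.
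\end{proof}

\subsection{The far-field scale}

The weight that captures the friction of the beam is
\[
\omega=\frac\ell{\ell+m},\qquad \ell=(\Lambda\tau+|y|^2)^{1/2}.
\]
We write $\zeta=1-\omega$. The absolute constant $\Lambda\ge1$ is fixed by the next lemma. Note that $\ell\approx\sqrt\tau\jb w$ and $\omega^{-1}\le1+\kappa\le2\tau^{-1/2}$.

\begin{lemma}\label{lem:omega}
If $\Lambda$ is large enough, then for $0<s\le3$
\[
\nabla^2:\big(A[m\M_\tau]\,\omega^s\big)\le-\frac s{8\pi}\,\zeta\,m\ell^{-3}\,\omega^s .
\]
\end{lemma}

\begin{proof}
As a function of $\ell$, $\Omega=\omega^s$ satisfies $\Omega'=s\zeta\Omega/\ell$ and $\Omega''-\Omega'/\ell=(s\zeta-\omega-2)\Omega'/\ell\le\Omega'/\ell$. With $\hat y=y/|y|$, this gives $\nabla\Omega=(\Omega'/\ell)y$ and $\nabla^2\Omega\le(\Omega'/\ell)(I+\hat y\otimes\hat y)$. Therefore
\[
\nabla^2:\big(A[m\M_\tau]\Omega\big)\le-m\M_\tau\Omega+\frac{s\zeta\Omega}{\ell^2}\,\kappa J(w),\qquad J=2w\cdot\nabla a[\M]+a[\M]+A[\M]\hat w\cdot\hat w .
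\]
As $|w|\to\infty$, both $a[\M]$ and $-w\cdot\nabla a[\M]$ are asymptotic to $(4\pi|w|)^{-1}$, while $A[\M]\hat w\cdot\hat w=O(|w|^{-3})$. Since $J$ is bounded, $J\le-(8\pi\jb w)^{-1}+C_0\M$ for an absolute constant $C_0$. Because $\ell^2\ge\Lambda\tau$, the contribution of $C_0\M$ is absorbed by $-m\M_\tau\Omega$ if $\Lambda\ge3C_0$. It remains to note that $\kappa\jb w^{-1}\ge m/\ell$.
\end{proof}

Let $L$ be a large constant, and assume that $L\tau_*\le\frac12$. For $j=0,1,2$, we measure derivatives of order $j$ with the weight
\[
W_j=e^{(4-j-L\tau)\jb V}\,\omega^{\frac12(j+\frac1{20})}.
\]
Differentiation, together with $XV=0$, shows that $W=W_j$ satisfies
\begin{equation}\label{eq:W}
\begin{gathered}
|\nabla W|\le C(1+\zeta\ell^{-1})W,\qquad|\nabla^2W|\le C(1+\zeta\ell^{-2})W,\qquad|\partial^\gamma W|\le C\jb y^{|\gamma|}W,\\
\partial_\tau W\le(-L\jb V+C\zeta\ell^{-2})W,\qquad|XW|\le C(\jb y+\zeta\ell^{-2})W .
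\end{gathered}
\end{equation}
Each additional derivative comes with a smaller weight:
\begin{equation}\label{eq:hier}
\jb y^3\omega^{-1/2}W_j\le CW_{j-1},\qquad j=1,2.
\end{equation}
Let $|\xi|_w$ denote the form $|\xi|_y$ taken at the point $w$. The far-field dissipation is
\[
\cD(g;W)=\int W^2\Big(|\nabla g|_y^2+\kappa|\nabla g|_w^2+\big(m\ell^{-3}+\jb y+\tau^{-1}\big)g^2\Big)dy,\qquad\cD_j(g)=\int\cD(g;W_j)\,dx .
\]
Since $\zeta\le\min\{1,m/\ell\}$ and $m\le1$, we get from \eqref{eq:W}
\begin{equation}\label{eq:logW}
\Big(1+\frac m\ell\Big)\Big(|\nabla\log W|^2+\frac{|\nabla^2W|}{W}\Big)\le C(1+m\ell^{-3}),\qquad |g|_W^2\le C\cD(g;W).
\end{equation}
The next lemma estimates the field created by a function that lives on the scale of the beam. Its second inequality loses one factor $\omega^{-1/2}$, and this is the reason for \eqref{eq:hier}.

\begin{lemma}\label{lem:drift}
Let $\|f\|_{L^2_5}\le1$ and $W=W_j$. Then
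\begin{gather}
\int\frac\ell m\jb y^2\,|\nabla a[\cR f]|^2\,W^2\phi^2\le C\,\cD(\phi;W),\label{eq:drift1}\\
\Big|\int A[\cR f]:\nabla^2g\;\phi\,W^2\Big|\le C\,\cD(g;\omega^{-1/2}W)^{1/2}\,\cD(\phi;W)^{1/2}.\label{eq:drift2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, $A[\cR f]=\kappa A[f](w)$ and $\nabla a[\cR f]=m\tau^{-1}(\nabla a[f])(w)$. Lemma~\ref{lem:coef}(b) and $\jb y\le\jb w$ give
\[
\frac\ell m\jb y^2|\nabla a[\cR f]|^2\le C(1+m\ell^{-3})+Cm\tau^{-3/2}\jb w^{-7}b(w)^2 .
\]
The first term is controlled by $\cD$. For the second, we use $\int b^2z^2\,dw\le C\|z\|_{H^1_w}^2$ with $z=\jb w^{-3/2}W\phi$. Back in the variable $y$, its contribution is at most
\[
C\int\kappa\jb w^{-3}|\nabla(W\phi)|^2+m\ell^{-3}W^2\phi^2\;dy,
\]
which is bounded by $C\cD(\phi;W)$ because of \eqref{eq:logW}. This proves \eqref{eq:drift1}.

The integral in \eqref{eq:drift2} equals
\[
-\int A[\cR f]\nabla g\cdot\nabla(\phi W^2)-\int\nabla a[\cR f]\cdot\nabla g\,\phi W^2 .
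\]
By Lemma~\ref{lem:coef}(a) and \eqref{eq:logW}, the first part is at most $C\cD(g;W)^{1/2}\cD(\phi;W)^{1/2}$. For the second part we use the Cauchy-Schwarz inequality, \eqref{eq:drift1}, and $\frac m\ell\jb y^{-2}\le C\omega^{-1}\jb y^{-3}$.
\end{proof}

Define
\[
\|g\|_\cY^2=\sum_{|\alpha|\le2}\Big(\sup_\tau\tau^{-19/10}\|W_{|\alpha|}\partial^\alpha g\|^2_{L^2_{x,y}}+\int_{\tau_0}^{\tau_1}\tau^{-19/10}\cD_{|\alpha|}(\partial^\alpha g)\,d\tau\Big).
\]
Let $[f]_f$ be the best constant in $|\iint\partial^\alpha f\,\phi\,W_{|\alpha|}^2|\le[f]_f\,\cD_{|\alpha|}(\phi)^{1/2}$, over all $\phi$ and $|\alpha|\le2$. We put $\|f\|^2_{\cY'}=\int_{\tau_0}^{\tau_1}\tau^{-19/10}[f]_f^2\,d\tau$. Since $W_j\ge c\,\tau^{41/80}e^{\frac32\jb V}$, the singular weight can be removed at a moderate cost:
\begin{equation}\label{eq:embed}
\|g(\tau)\|_{H^2_xL^2_5}\le C\sum_{|\alpha|\le2}\|e^{\frac32\jb V}\partial^\alpha g(\tau)\|_{L^2_{x,y}}\le C\tau^{7/16}\|g\|_\cY .
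\end{equation}

\begin{proposition}\label{prop:far}
If $L$ is large enough, then
\[
\|g\|_\cY\le C\Big(\tau_0^{-19/20}\sum_{|\alpha|\le2}\|W_{|\alpha|}\partial^\alpha g(\tau_0)\|_{L^2_{x,y}}+\|\mathbb L_fg\|_{\cY'}\Big).
\]
\end{proposition}

\begin{proof}
Let $W=W_j$. We claim that, with constants independent of $L$ and norms in $L^2_{x,y}$,
\begin{equation}\label{eq:fcoerc}
\iint(\mathbb L_fg)\,gW^2\ge\frac12\frac d{d\tau}\|Wg\|^2+c\,\cD_j(g)+(cL-C)\|\jb y^{1/2}Wg\|^2-\Big(\frac{19}{20\tau}+Ck\Big)\|Wg\|^2 .
\end{equation}
We use the identity
\[
-\int A:\nabla^2g\;gW^2=\int A\nabla g\cdot\nabla g\,W^2-\frac12\int g^2\,\nabla^2:(AW^2).
\]
By Lemma~\ref{lem:coef}(c) and \eqref{eq:W}, the operator $\partial_\tau+X-A[G_0]:\nabla^2$ contributes at least
\[
\frac12\frac d{d\tau}\|Wg\|^2+\iint W^2\Big(c|\nabla g|_y^2+\big(L\jb V-C\jb y-C\zeta\ell^{-2}\big)g^2\Big).
\]
It remains to treat $-A[E]:\nabla^2$. We distinguish two cases, with a large constant $\kappa_3$.

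Let $\kappa\ge\kappa_3$, and write $E=mr\M_\tau+\cR(r\sM p)$. For the first part we apply Lemma~\ref{lem:omega}. Derivatives of the exponential factor of $W$ produce terms of size $m\ell^{-2}+m\ell^{-1}\le C(1+\zeta\ell^{-2})$. So this part contributes at least
\[
\iint W^2\Big(c\kappa|\nabla g|_w^2+\big(c\zeta m\ell^{-3}-C\zeta\ell^{-2}-C\big)g^2\Big).
\]
If $\ell\le c_1m$ with $c_1$ small, then $\zeta\ge\frac12$ and the term $c\zeta m\ell^{-3}$ dominates. If $\ell\ge c_1m$, then
\[
\zeta\ell^{-2}\le m\ell^{-3}\le Cm(\sqrt\tau+m)^{-3}\le Ck .
\]
In both cases $c\zeta m\ell^{-3}-C\zeta\ell^{-2}\ge c'm\ell^{-3}-C'k$. By \eqref{eq:drift2} and \eqref{eq:P}, the second part of $E$ contributes at most $C\kappa^{-5/6}(1+\kappa)^{1/2}\cD_j(g)$ in absolute value. This is absorbed for $\kappa_3$ large.

Let $\kappa\le\kappa_3$. Now $\zeta\ell^{-2}\le m\ell^{-3}\le\kappa/\tau\le Ck$ everywhere. Lemma~\ref{lem:coef}(c), applied to $\sM\varphi$, gives $A[E]\xi\cdot\xi\ge c\kappa|\xi|_w^2$. Since $E\ge0$, we have
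\[
\nabla^2:(A[E]W^2)\le2|\nabla a[E]|\,|\nabla W^2|+Cm\ell^{-1}|\nabla^2W^2| .
\]
By \eqref{eq:drift1} and \eqref{eq:logW}, the integral of this against $g^2$ is at most $\eps\cD_j(g)+C_\eps(1+k)\|Wg\|^2$. This proves \eqref{eq:fcoerc}.

We turn to the commutator $[\partial^\alpha,\mathbb L_f]g$ with $|\alpha|=j$, tested with $\partial^\alpha g\,W_j^2$. Derivatives of $V$ give terms $O(\jb y)\partial^\gamma g$ with $|\gamma|\le j$. They are absorbed by the third term on the right of \eqref{eq:fcoerc} and by lower orders, and this fixes $L$. All other terms involve $\partial^\gamma g$ with $|\gamma|<j$. They have the form
\[
O(\jb y^2)\cdot\nabla\partial^\gamma g,\qquad A[\partial^{\alpha-\gamma}G_0]:\nabla^2\partial^\gamma g,\qquad A[\partial^{\alpha-\gamma}E]:\nabla^2\partial^\gamma g .
\]
We estimate them by the Cauchy-Schwarz inequality, by Lemma~\ref{lem:tri}, and by \eqref{eq:drift2} with \eqref{eq:P}, respectively. Thanks to \eqref{eq:hier}, each is bounded by $C\cD_{|\gamma|}(\partial^\gamma g)^{1/2}\cD_j(\partial^\alpha g)^{1/2}$.

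Finally, we multiply by $\tau^{-19/10}$, which removes the term with $\frac{19}{20\tau}$, and apply Gronwall's inequality with \eqref{eq:k} for $j=0,1,2$ in turn.
\end{proof}

\section{Estimates of the source terms and nonlinear terms}\label{sec:nonlinear}

We abbreviate
\[
N(\psi)=\tau^{-1/2}\|\psi\|_{H^2_x\cH},\qquad D(g)^2=\sum_{|\alpha|\le2}\cD_{|\alpha|}(\partial^\alpha g).
\]
It is enough to prove the bounds of this section at fixed $x$ and without $x$-derivatives. Indeed, Leibniz's rule and the embeddings $H^{2-i}_x\cdot H^i_x\subset L^2_x$, for $i=0,1,2$, then give the general case. For the far field we place $W_{|\alpha|}$ inside the $H^i_x$ norm. A derivative falling on this weight costs a factor $\jb y$, which \eqref{eq:hier} absorbs. In this way, for $\gamma\le\alpha$, $|\alpha|\le2$ and any Hilbert space $Z$,
\[
\Big\|\,\|\partial^\gamma f\|_Z\,\cD(\partial^{\alpha-\gamma}g;W_{|\alpha|})^{1/2}\Big\|_{L^2_x}\le C\|f\|_{H^2_xZ}\,D(g).
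\]

\subsection{The far-field terms}

\begin{lemma}\label{lem:farNL}
With $H=\cR(r\sM\psi)$ and $G=G_0+g$, we have
\begin{align*}
[S]_f&\le C\eta\,\tau^{1/2},\\
[A[H]:\nabla^2G_0]_f&\le Cm\,\tau^{1/2}\|\psi\|_{H^2_xL^2},\\
[A[g]:\nabla^2G_0+2G_0g]_f&\le C\tau^{1/2}\|g\|_{H^2_xL^2_5},\\
[Q(g',g)]_f&\le C\|g'\|_{H^2_xL^2_5}\,D(g),\\
[A[\cR(r\sM h)]:\nabla^2g]_f&\le C\tau^{-1/4}\|h\|_{H^2_xL^2}\,D(g),\\
[(1-\chi)\mathcal B_GH]_f&\le Cm\,\tau^2\big(1+\|g\|_{H^2_xL^2_5}\big)N(\psi).
\end{align*}
In the last line, the part that is linear in $g$ obeys the same bound without the summand $1$.
\end{lemma}

\begin{proof}
The term $\tau^{-1}$ in $\cD$ shows that $[f]_f\le\tau^{1/2}\max_{|\alpha|\le2}\|W_{|\alpha|}\partial^\alpha f\|_{L^2_{x,y}}$. This gives the first three bounds. Here we use that $S$ vanishes for $G_0=\M$, that $G_0$ has Gaussian decay, that $|A[g]|\le C\|g\|_{L^2_5}$, and that $|A[H]|\le Cm|y|^{-1}\|\psi\|$ is locally square integrable.

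The fourth bound follows from Lemma~\ref{lem:tri} and \eqref{eq:logW}. The fifth follows from \eqref{eq:drift2} and $\omega^{-1/2}\le2\tau^{-1/4}$.

For the last bound we may replace $H$ by $H_1=(1-\chi_0(2\tau^{1/20}w))H$, since the two agree where $\chi\ne1$. On the support of $H_1$ we have $|w|\ge\frac12\tau^{-1/20}$. The Gaussian factor therefore gives $\|e^{C|y|}H_1\|_{H^2_xH^1_y}\le Cm\tau^{10}N(\psi)$. Write
\[
\mathcal B_GH_1=Q(G,H_1)+GH_1-A_0:\nabla^2H_1-B\cdot\nabla H_1 ,
\]
and test with $(1-\chi)\phi W^2$. Since $|\nabla\chi|^2\le C\tau^{-1}$, we have $|(1-\chi)\phi|_W^2\le C\cD(\phi;W)$. We apply Lemma~\ref{lem:tri} to the first two terms and integrate by parts once in the third. The resulting powers of $\jb y$ and $\tau^{-1/2}$ are absorbed by the bound on $H_1$.
\end{proof}

\subsection{The near-field terms}

\begin{lemma}\label{lem:nearNL}
We have
\begin{align*}
[\tau^{-1}\kappa r\,\Gamma_s(h,h')]_n&\le C\tau^{-1/4}\big(\|h\|_{H^2_xL^2}N(h')+\|h'\|_{H^2_xL^2}N(h)\big),\\
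[V\cdot\nabla_x\varphi]_n&\le C\tau^{1/2},\\
[\mathcal C_0\psi]_n&\le C\tau^{9/20}N(\psi),\\
[\mathcal C_1[g]\psi]_n&\le C\|g\|_{H^2_xL^2_5}\,N(\psi).
\end{align*}
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:stiff}, since $\sqrt\kappa\le\tau^{-1/4}$. The second follows from \eqref{eq:P} and $|V|\le C\jb w$.

On the support of $\chi$ we have $|y|\le2\tau^{9/20}$. So $B$ is bounded there, and $\chi(A[G_0]-A_0)$ is $O(\tau^{9/20})$ together with its $w$-gradient. The same holds for their $x$-derivatives. One integration by parts gives
\[
|(\mathcal C_0\psi,\phi)|\le C\tau^{-1+9/20}|\psi|_\cH|\phi|_\cH ,
\]
which is the third bound.

For the last bound we again integrate by parts once. The coefficient $A[g]$ is then differentiated only through its divergence $\nabla a[g]$. As functions of $w$,
\[
\|A[g]\|_{L^\infty}+\tau^{-1/4}\|\nabla_w\cdot A[g]\|_{L^6}+\tau^{3/4}\|g\|_{L^2}\le C\|g\|_{L^2_5},
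\]
where the norm on the right is taken in $y$. Since $\cH\subset L^3\cap L^4$, we obtain $|(\mathcal C_1[g]\psi,\phi)|\le C\tau^{-1}\|g\|_{L^2_5}|\psi|_\cH|\phi|_\cH$.
\end{proof}

\section{Fixed point argument and proof of the main theorems}\label{sec:proof}

For $U=(g,h)$ let $\|U\|=\|g\|_\cY+\|h\|_\cX$. We measure data at time $\tau_0$ by
\[
\|U\|_{\tau_0}=\sum_{|\alpha|\le2}\Big(\tau_0^{-19/20}\|W_{|\alpha|}\partial^\alpha g(\tau_0)\|_{L^2_{x,y}}+\tau_0^{-2/5}\|\partial^\alpha h(\tau_0)\|_{L^2_{x,w}}\Big).
\]

\begin{proposition}\label{prop:fixed}
There are constants $\tau_*$ and $C_*$ such that the following holds for $0<\delta\le\tau_0<\tau_1\le\tau_*$. For any data with $\|U\|_{\tau_0}\le1$, the system \eqref{eq:h}--\eqref{eq:g} has a unique solution on $[\tau_0,\tau_1]$ with $\|U\|\le C_*$. Any two such solutions $U$ and $U'$ satisfy
\begin{equation}\label{eq:Lip}
\|U\|\le C\big(\|U\|_{\tau_0}+\tau_1^{1/30}\big),\qquad\|U-U'\|\le C\|U-U'\|_{\tau_0}.
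\end{equation}
If $g(\tau_0)=0$, then $\|g\|_\cY\le C\eta$. In the original variables, $F=G+H$ is a strong solution with $A[F]\xi\cdot\xi\ge c|\xi|_v^2$.
\end{proposition}

\begin{proof}
Let $\mathcal G(U)$ be the pair of right-hand sides of \eqref{eq:g} and \eqref{eq:h}. It is a polynomial of degree two in $U$. By definition, $\|h\|_{H^2_xL^2}\le\tau^{2/5}\|U\|$ and $\int\tau^{-4/5}N(h)^2d\tau\le\|U\|^2$. By \eqref{eq:P} and a dyadic decomposition,
\[
\int_{\tau_0}^{\tau_1}\tau^{2s}N(\varphi)^2\,d\tau\le C_s\tau_1^{2s}\qquad\text{for every }s>0 .
\]
We insert these bounds and \eqref{eq:embed} into Lemmas~\ref{lem:farNL} and~\ref{lem:nearNL}. Every term then gains a power of $\tau_1$:
\begin{itemize}
\item the terms $S$ and $A[H]:\nabla^2G_0$ gain $1-\frac{19}{20}=\frac1{20}$;
\item the term $\mathcal C_0\varphi$ gains $\frac9{20}-\frac25=\frac1{20}$;
\item the term $\mathcal C_1[g]\varphi$ gains $\frac7{16}-\frac25=\frac3{80}$;
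\item the terms $\Gamma(h,h)$ and $A[H-E]:\nabla^2g$ gain $\frac25-\frac14=\frac3{20}$;
\item all other terms gain more.
\end{itemize}
Hence, in $\cY'\times\cX'$,
\begin{gather*}
\|\mathcal G(U)\|\le C\tau_1^{1/30}(1+\|U\|)^2,\\
\|\mathcal G(U)-\mathcal G(U')\|\le C\tau_1^{1/30}\big(1+\|U\|+\|U'\|\big)\|U-U'\| .
\end{gather*}
By Propositions~\ref{prop:near} and~\ref{prop:far}, solving the linear problems with the source $\mathcal G(U)$ defines a contraction on a ball of fixed radius $C_*$, provided that $\tau_*$ is small. This gives existence, uniqueness and \eqref{eq:Lip}.

In $\cY'$, each term on the right of \eqref{eq:g} is bounded either by $C\eta$ or by $C\tau_*^{1/30}\|g\|_\cY$. Hence $\|g\|_\cY\le C\eta$ if $g(\tau_0)=0$.

The bounds on $U$ and $\varphi$, together with the Sobolev embedding in $x$, show that $F$ is a strong solution. Finally, Lemma~\ref{lem:coef} gives
\[
A[F]\xi\cdot\xi\ge\big(c-C\|g\|_{L^2_5}\big)|\xi|_y^2+\big(c-C\|h\|\big)\kappa|\xi|_w^2\ge c'|\xi|_y^2
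\]
for $\tau_*$ small. The forms $|\xi|_y$ and $|\xi|_v$ are comparable because $u$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $t_*=\tau_*/2$. We apply Proposition~\ref{prop:fixed} on $[\delta,\tau_*]$ with zero data. This gives a solution $U^\delta$ and a strong solution $F^\delta$ with initial datum \eqref{eq:data}. By Lemma~\ref{lem:stab}, $F^\delta$ is unique and nonnegative. The remainder is $f=g+\cR(r\sM h)$. The bounds in (i) follow from \eqref{eq:embed}, from $\|h\|_{H^2_xL^2}\le C\tau^{2/5}$, and from scaling. Part (ii) was proved in Section~\ref{sec:profile}.

For (iii), fix $m$ and regard all solutions as functions of $\tau$. Let $\delta'<\delta$, and linearize around the profile $\varphi'=\sM+p'$ that starts at time $\delta'$. On $[\delta,\tau_*]$ we compare two solutions of the resulting system.

The first is the restriction of $U^{\delta'}$. By \eqref{eq:Lip} on $[\delta',\delta]$, it satisfies $\|U^{\delta'}\|_\delta\le C\delta^{1/30}$. The second, $\tilde U$, has the data $(0,-p'(\delta))$. By \eqref{eq:P},
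\[
\|\tilde U\|_\delta\le C\delta^{-2/5}\big(\sqrt\delta/m\big)^{5/6}=Cm^{-5/6}\delta^{1/60},
\]
which is less than $1$ for small $\delta$. The function $F$ built from $\tilde U$ has the initial datum \eqref{eq:data}, so it equals $F^\delta$ by uniqueness.

By \eqref{eq:Lip}, $\|\tilde U-U^{\delta'}\|\to0$ as $\delta\to0$, uniformly in $\delta'<\delta$. Thus $F^\delta$ is a Cauchy family in the norms that define strong solutions, on every compact subinterval of $(0,\tau_*]$. Its limit $F^0$ is a strong solution there, and it is continuous in time with values in $L^\infty_xL^2_v$. So the shift $\tau=t+\delta$ does not affect the limit. Finally, (i) and (ii) give
\[
\|F^\delta-G_0-E_M\|_{L^\infty_xL^1_v}\le C\eta\tau^{2/5}+Cm^{1/6}\tau^{5/12}\le C\tau^{2/5},
\]
and we let $\delta\to0$.
\end{proof}

For the long-time behavior we use \cite[Theorem~1.1]{CM} with the weight $e^{\jb v/2}$. It states the following. Suppose that $F(t_0)$ has the mass, momentum and energy of $\M$, and that
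\[
\eps=\|e^{\jb v/2}(F(t_0)-\M)\|_{H^2_xL^2_v}
\]
is small enough. Then there is a global solution for $t\ge t_0$ such that $e^{\jb v/2}(F-\M)$ is bounded in $L^\infty_tH^2_xL^2_v$, its $v$-gradient multiplied by $\jb v^{-3/2}$ lies in $L^2_tH^2_xL^2_v$, and
\[
\|F(t)-\M\|_{H^2_xL^2_v}\le C\eps\,e^{-c(t-t_0)^{1/3}}.
\]
In this statement the $x$-derivatives are taken at fixed $v$, so we must first return to the original frame.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $F=F^\delta$ and $f=F-\M=(G_0-\M)+g+H$. On the time interval $I=[t_*/2,t_*]$, the variable $\tau$ is bounded below by a constant. Propositions~\ref{prop:profile} and~\ref{prop:fixed} give, for $|\alpha|\le2$,
\begin{equation}\label{eq:late}
\sup_I\|e^{\frac54\jb V}\partial^\alpha f\|^2_{L^2_{x,y}}+\int_I\|e^{\frac54\jb V}\nabla_y\partial^\alpha f\|^2_{L^2_{x,y}}\,dt\le C\eta^2 .
\end{equation}
This bound and the lower bound on $A[F]$ pass to the limit $\delta=0$. In the original variables, with $W=e^{\jb v}$, it follows that
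\begin{equation}\label{eq:late2}
\sup_{I\times\T^3}\|f\|_{L^2_5}^2+\int_I\Big(\|W\nabla_{x,v}f\|^2_{L^2_{x,v}}+\sup_x|f|_W^2\Big)dt\le C\eta^2 .
\end{equation}

We now gain a second derivative in $v$. For $0<|e|\le1$ write $f^e=f(\cdot+e)$ and $f_e=(f^e-f)/|e|$, where the shift acts in $v$. From $(\partial_t+v\cdot\nabla_x)f=Q(F,f)+Q(f,\M)$ we obtain
\[
(\partial_t+v\cdot\nabla_x)f_e=Q(F,f_e)+Q(f_e,F^e)+s,\qquad s=Q(\M_e,f^e)+Q(f,\M_e)-\frac e{|e|}\cdot\nabla_xf^e ,
\]
where $\M_e$ denotes the difference quotient of $\M$. By Lemma~\ref{lem:tri},
\[
\Big|\int sf_eW^2\,dv\Big|\le C\big(|f|_W+\|W\nabla_xf\|_{L^2_v}\big)\big(|f_e|_W+\|Wf_e\|_{L^2_v}\big).
\]
We multiply the inequality of Lemma~\ref{lem:stab} by $t-t_*/2$ and use \eqref{eq:late2} and Gronwall's inequality. Letting $e\to0$ yields
\[
\int_{3t_*/4}^{t_*}\int|\nabla_vf|_W^2\,dx\,dt\le C\eta^2 .
\]

An $x$-derivative of $f$ of order at most two, taken at fixed $v$, is a combination of the functions $\partial^\alpha f$, $\nabla_y\partial^\alpha f$ and $\nabla_y^2f$, with $|\alpha|\le2$ and coefficients of polynomial growth. All of these are now controlled. Hence there is $t_0\in[3t_*/4,t_*]$ such that
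\[
\|e^{\jb v/2}f(t_0)\|_{H^2_xL^2_v}\le C\eta .
\]
Strong solutions conserve mass, momentum and energy. For $\delta=0$ these quantities are the limits of those of the data \eqref{eq:data}. So the theorem of \cite{CM} applies at time $t_0$ if $\eta_0$ is small, and it gives the stated decay.

By interpolation, the solution of \cite{CM} stays close to $\M$ in $L^\infty_xL^2_5$, so it satisfies $A[F]\xi\cdot\xi\ge c|\xi|^2_v$. It is a strong solution. By Lemma~\ref{lem:stab}, it is nonnegative and agrees with $F^\delta$ on $[t_0,t_*]$. This concludes the proof.
\end{proof}

\end{document}
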